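# Outer automorphism groups of hypercentral $p$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract:** Every nilpotent $p$-group of order greater than 2 has an outer automorphism. We show that this fails for hypercentral $p$-groups, whose outer automorphism groups are in fact arbitrary: for every prime $p$ and every group $\Gamma$ there is a hypercentral $p$-group $G$, of derived length at most 3 and exponent dividing $p^4$, such that $\operatorname{Out}G\cong\Gamma$. On the other hand, outer automorphisms exist in all hypercentral $p$-groups of order greater than 2 that have exponent $p$ or are metabelian of finite exponent.

**Math. Subj. Classification:** 20F28, 20F19, 20F50, 20J06.

&nbsp;

A finite $p$-group of order greater than 2 always has an outer automorphism. This is a theorem of Gaschütz [7], which Zalesskii [15] extended to arbitrary nilpotent $p$-groups. (For finite groups the stronger conjecture of Berkovich has recently been proved by Kızmaz [10].) It is natural to ask how far nilpotency can be weakened.

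Countability is one substitute for it. Puglisi [11] proved that every countably infinite locally finite $p$-group has $2^{\aleph_0}$ outer automorphisms. Cutolo and Nicotera [4] obtained the same for a larger class of countable locally nilpotent groups, by studying *Aut-bases*, that is, subgroups on which only the identity automorphism acts trivially. Without countability the picture changes. Thomas [14] and Dugas and Göbel [5] constructed complete locally finite $p$-groups, and Braun and Göbel [2] showed that every group is the outer automorphism group of a locally finite $p$-group.

Between the nilpotent and the locally finite $p$-groups lie the hypercentral ones. They have nontrivial centres and self-centralizing abelian normal subgroups, which are the usual sources of outer automorphisms. Puglisi [12] obtained outer automorphisms when the hypercentral length is $\omega$. To our knowledge the general case has remained open.

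We settle it in the negative, and prove considerably more. *For every prime $p$ and every group $\Gamma$ there are arbitrarily large hypercentral $p$-groups $G$, of derived length at most 3 and exponent dividing $p^4$, such that $\operatorname{Aut}G$ is a split extension of $\operatorname{Inn}G$ by $\Gamma$* (Theorem 3.6). For $\Gamma=1$ this shows that the theorem of Gaschütz and Zalesskii does not extend to hypercentral groups. In general it places the theorem of Braun and Göbel inside a class of soluble groups of bounded exponent. No set theory beyond ZFC is needed. When $\Gamma=1$ the derived length cannot be lowered to 2, nor the exponent to $p$ (Theorem 4.1).

Our group $G$ is an extension of an abelian group $A$ by a metabelian group $Q$, and we need $\mathrm H^1(Q,A)=0$. If $A$ has exponent $p$, this condition makes $A$ injective among hypercentral modules, and outer automorphisms follow. If $A$ is free over $\mathbb Z/p^2\mathbb Z$, the same condition can be met while $A/pA$ has very few endomorphisms. Such a module is built in the first two sections. In the third we choose an extension to which none of the unwanted endomorphisms can be prolonged.

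Two ideas come from module theory. We kill a cohomology group along a transfinite chain, as in Göbel and Shelah [9] and Eklof and Trlifaj [6]. We obtain rigidity from a vector space with distinguished subspaces, a method that goes back to Corner [3]. The result that we need is a special case of a theorem of Göbel and May [8]:

> **(GM)** *For every field $k$ and every infinite cardinal $\lambda$ there is a $k$-space $E$ of dimension $\lambda$ with four subspaces $E_1,\dots,E_4$ such that the only linear maps $E\to E$ leaving each $E_j$ invariant are the scalars.*

## 1. Lattices over a profinite group

Throughout, $p$ is a prime, $k=\mathbb Z/p\mathbb Z$, $R=\mathbb Z/p^2\mathbb Z$, and $\varepsilon\in k$ is the residue of $\binom p2$. Groups act on the left, and $M^H$ is the set of $H$-fixed points of $M$. If $L$ is a free $R$-module, bars denote reduction modulo $p$, and for $w=\bar a\in\bar L$ we write $pw$ for $pa$. A *cocycle* is a 1-cocycle, and is not assumed to be continuous.

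Let $V$ be the cartesian product of groups $\langle v_i\rangle$ of order $p$, for $i\in\mathbb N=\{1,2,\dots\}$, with the product topology. Let $\chi_i:V\to k$ be the coordinate homomorphisms and put $x_i=v_i-1$. For $S\subseteq\mathbb N$ let $H_S=\bigcap_{i\in S}\ker\chi_i$. We call $H_S$ *basic* if $S$ is finite, and write $H_n$ for $H_{\{1,\dots,n\}}$, so that $H_0=V$. In this section $\mathrm H^j$ denotes continuous cohomology (see [13]).

A *lattice* is a free $R$-module on which $V$ acts in such a way that each element is fixed by some $H_n$. An example is the module $P_S$ of locally constant functions $V/H_S\to R$. A *permutation lattice* is a direct sum of lattices $P_S$ with $S$ finite. We call a lattice $L$ *good* if:

- **(G1)** $L^H\to\bar L^H$ is onto for every basic subgroup $H$;
- **(G2)** every continuous cocycle $V\to\bar L$ is cohomologous to a finite sum $\sum\chi_iw_i$ with $w_i\in\bar L^V$;
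- **(G3)** if $w\in\bar L^V\cap x_i\bar L$, then $\chi_iw$ is a coboundary.

**Lemma 1.1.** *Every $P_S$ is good. Direct sums and unions of ascending chains of good lattices are good. If $L$ is good and $\eta:V\to\bar L$ is a continuous cocycle with $\eta(v_i)\in x_i\bar L$ for all $i$, then $\eta$ is a coboundary.*

*Proof* — For $P_S$ condition (G1) is clear. By Shapiro's lemma $\mathrm H^1(V,\bar P_S)$ is the group of continuous homomorphisms $H_S\to k$, and this gives (G2). A nonzero constant $w$ lies in $x_i\bar P_S$ only if $i\in S$. In that case $\chi_iw$ is the coboundary of the function $\chi_iw\in\bar P_S$.

The second assertion holds because continuous cocycles have finite image. For the last, use (G2) to assume $\eta=\sum\chi_iw_i$; then $w_i=\eta(v_i)$ and (G3) applies. □

The next lemma will be used to impose divisibility conditions on a lattice. Three summands are taken because two would create new cocycles.

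**Lemma 1.2.** *Let $I_1,I_2,I_3$ be pairwise disjoint subsets of $\mathbb N$, let $\Theta=P_{I_1}\oplus P_{I_2}\oplus P_{I_3}$ and $\mathbf 1=(1,1,1)\in\Theta$. Let $\phi:F\to L$ be a $V$-homomorphism from a permutation lattice to a good lattice. Then*
$$L'=\bigl(L\oplus(F\otimes\Theta)\bigr)\big/\{(\phi a,\,-a\otimes\mathbf 1)\mid a\in F\}$$
*is a good lattice containing $L$, and $L'/L\cong F\otimes(\Theta/R\mathbf 1)$. For every $i$, $L$ is a direct summand of $L'$ as a $\langle v_i\rangle$-module.*

*Proof* — Put $M=L\oplus(F\otimes\Theta)$ and $\iota a=(\phi a,-a\otimes\mathbf 1)$. Given $i$, choose $r$ with $i\notin I_r$. Evaluating the $r$-th component at the identity gives a $\langle v_i\rangle$-homomorphism $\Theta\to R$ which maps $\mathbf 1$ to $1$. This yields a $\langle v_i\rangle$-homomorphism $\rho:M\to F$ with $\rho\iota=1$, and also a $\langle v_i\rangle$-retraction of $L'$ onto $L$. It remains to prove that $L'$ is good. Note that $M$ is good, since for finite $S$ the lattice $P_S\otimes P_I$ is a direct sum of copies of $P_{S\cup I}$.

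We claim that $\mathrm H^j(H,\bar F)\to\mathrm H^j(H,\bar F\otimes\bar\Theta)$ is injective if $H$ is basic and $j\le2$. As an $H$-module, $F$ is a direct sum of modules induced from trivial modules of basic subgroups. By Shapiro's lemma we may therefore assume $F=R$. Evaluation at the identity shows that a class in the kernel restricts to zero on each $H\cap H_{I_r}$.

By the Künneth formula, $\mathrm H^j(H,k)$ is a direct sum of terms each involving at most $j$ coordinates. Restriction to $H\cap H_{I_r}$ is the projection on the terms that involve no coordinate in $I_r$. Two coordinates cannot meet all three sets, and the claim follows.

The cohomology sequence of $0\to\bar F\to\bar M\to\bar L'\to0$ now shows that $\bar M^H\to\bar L'^H$ and $\mathrm H^1(V,\bar M)\to\mathrm H^1(V,\bar L')$ are onto. Thus $L'$ inherits (G1) and (G2) from $M$.

Finally let $w\in\bar L'^V\cap x_i\bar L'$, and lift $w$ to $m\in\bar M^V$. Then $m\in x_i\bar M+\iota\bar F$, whence $m-\iota\rho m\in x_i\bar M$. Write $F=F'\oplus F''$, where $F'$ is the sum of the summands $P_S$ with $i\in S$ and $F''$ is the sum of the others. Let $\rho m=a'+a''$ accordingly.

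Since $a'$ is fixed by $v_i$ and $\bar F'$ is $\langle v_i\rangle$-free, $a'\in x_i\bar F'$. So $m-\iota a''\in x_i\bar M$. For $v\in V$ it follows that $\iota(v-1)a''\in x_i\bar M$. Applying $\rho$ we get $(v-1)a''\in x_i\bar F\cap\bar F''=0$. Hence $m-\iota a''$ is a preimage of $w$ in $\bar M^V\cap x_i\bar M$, and (G3) for $M$ gives (G3) for $L'$. □

We shall have to deal with $V$ as an abstract group. Part (ii) below is in the spirit of de Bruijn's difference property [1].

**Lemma 1.3.** *(i) If $V$ is the union of subgroups $U_1\le U_2\le\cdots$, then some $U_j$ is dense.*

*(ii) If $L$ is good, every cocycle $\eta:V\to\bar L$ is cohomologous to a homomorphism $V\to\bar L^V$.*

*Proof* — (i) By Baire's theorem the closure of some $U_j$ is open, hence of finite index. So a later term is dense.

(ii) By (i), for some $j$ the subgroup $U=\{v\mid\eta(v)\in\bar L^{H_j}\}$ is dense. For $u\in U$ and $h\in H_j$ we have $(u-1)\eta(h)=(h-1)\eta(u)=0$. As stabilizers are open, $\eta(H_j)\subseteq\bar L^V$. Extend $\eta|_{H_j}$ to a homomorphism $V\to\bar L^V$ and subtract this from $\eta$. The difference is continuous, and (G2) applies. □

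## 2. A module with few endomorphisms

Fix a group $\Gamma$, let $\kappa=\max\{|\Gamma|,2^{\aleph_0}\}$, and let $\lambda$ be an infinite cardinal with $\lambda^\kappa=\lambda$. Thus $\operatorname{cf}\lambda>\kappa$. Put $\Delta=V\times\Gamma$ and $\Delta_n=\Delta/H_n$.

Let $\Omega$ be the $\Delta$-set which is the disjoint union of $\aleph_0$ copies of $\Delta/H_S$ for each non-empty finite interval $S$ of $\mathbb N$. Let $D=k\Omega$. Let $Y=\{y_v\mid v\in V\}$ be an additive copy of $V$ with trivial $\Delta$-action, and let $N=D\oplus Y$. The elements of $\Omega$ and of a fixed basis of $Y$ are called *letters*. The free associative $k$-algebra on the letters is denoted by $T$.

A *system* is a lattice $L$ together with:

- an action of $\Gamma$ commuting with that of $V$;
- linear operators $X_\nu$ on $\bar L$, depending linearly on $\nu\in N$, such that $\sigma X_\nu\sigma^{-1}=X_{\sigma\nu}$ for all $\sigma\in\Delta$.

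So $\bar L$ is a $T$-module. We write $Y_v$ for $X_{y_v}$; this operator commutes with $\Delta$. A *morphism* of systems is a $\Delta$-homomorphism whose reduction is $T$-linear.

For a $\Delta$-set $\Sigma$ whose stabilizers are basic subgroups, let $F(\Sigma)$ be the free $R$-module on the symbols $\mu\otimes s$, where $\mu$ is a word in the letters and $s\in\Sigma$. Let $\Delta$ act diagonally and $T$ by left multiplication. This is a system and a permutation lattice. Put
$$F_n=F(\Delta_n),\qquad F=\bigoplus_{n\ge0}F_n .$$
Thus $\bar F_n=T\otimes k\Delta_n$; let $u_n=1\otimes1\in\bar F_n$.

If $L$ is a system, $w\in\bar L^{H_n}$ and $t=\sum t_\sigma\otimes\sigma\in\bar F_n$, we put $tw=\sum t_\sigma\sigma w$. When $L$ is good, the map $t\mapsto tw$ is the reduction of a morphism $F_n\to L$. Indeed, by (G1) it can be lifted on each $\Delta$-orbit of basis elements.

Our construction starts from the following system $L_0$, whose shape is dictated by the extension used in the next section. Write the elements of $\Omega^2$ and $\Omega^3$ as monomials. For $b\in\Omega^2$ let $H_{S(b)}$ be its stabilizer. Let $\Omega^*=\{(b,i)\mid b\in\Omega^2,\ i\in S(b)\}$, with $\Delta$ acting on the first entry. Define
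$$L_0=R\Omega\oplus R\Omega^2\oplus F(\Omega^3\cup\Omega^*).$$
The first two summands have degrees 1 and 2, and $\mu\otimes s$ has degree 3 plus the length of $\mu$. The operators are already defined on the third summand. On the first two we set
$$X_dw=[d,w]=dw-wd\quad(d\in D),\qquad Y_v\Omega=0,\qquad Y_vb=\sum_{i\in S(b)}\chi_i(v)\,(b,i)\quad(b\in\Omega^2).$$
Each $X_\nu$ raises degrees by one, and $L_0$ is a permutation lattice.

Take $E,E_1,\dots,E_4$ as in (GM) and put $E_0=E$. Let $(e_\xi)_{\xi<\lambda}$ be a basis of $E$. Choose a basis $\mathcal B_j$ of each $E_j$, and lift its elements to $R$-linear combinations of the $e_\xi$ with the same supports.

To each triple $m=(s,j,c)\in\{0,1\}\times\{0,\dots,4\}\times\{1,2\}$ assign three infinite subsets of $\mathbb N$, all sixty sets being pairwise disjoint. Let $\Theta_m$ be the corresponding lattice of Lemma 1.2.

We build a continuous ascending chain of systems, starting with $L_0$. A term $L$ is enlarged by a step of one of three kinds.

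- **(a)** Choose a morphism $\phi_\xi:F\to L$ and pass to $L\oplus(F\otimes e_\xi)$, where $F\otimes e_\xi$ is a copy of $F$. For $a\in F$ put
$$\iota_0(a\otimes e_\xi)=a\otimes e_\xi,\qquad\iota_1(a\otimes e_\xi)=a\otimes e_\xi+\phi_\xi(a),$$
and extend $\iota_0,\iota_1$ linearly.
- **(b)** Given $m=(s,j,c)$ and $e\in\mathcal B_j$, apply Lemma 1.2 to $\Theta_m$ and the morphism $a\mapsto\iota_s(a\otimes e)$. Here $\Gamma$ and $T$ act on $F\otimes\Theta_m$ through the first factor.
- **(c)** Choose a $V$-homomorphism $\eta:N\to\bar L$ and pass to $L\oplus R\Gamma a_\eta$. The new summand is a free $R\Gamma$-module of rank one with trivial $V$-action, and $X_\nu\gamma\bar a_\eta=\gamma\,\eta(\gamma^{-1}\nu)$ for $\gamma\in\Gamma$.

The chain consists of $\lambda$ consecutive blocks. Block $\xi$ begins with the step (a) that introduces $F\otimes e_\xi$. It continues with one step (b) for each pair $(m,e)$ such that $\xi$ is the largest index occurring in $e$. It ends with one step (c). Let $A$ be the union of the chain and let $W=\bar A$.

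Each term has cardinality at most $\lambda$, while $|F|,|N|\le\kappa$. So there are at most $\lambda$ maps from $F$ or $N$ to any term or its reduction. As $\operatorname{cf}\lambda>\kappa$, every such map to $A$ or $W$ takes values in some term. By the usual bookkeeping we can thus arrange that *every morphism $F\to A$ is some $\phi_\xi$, and every $V$-homomorphism $N\to W$ is used in some step (c).*

By a *layer* we mean $\bar L_0$ or the reduction of a factor of the chain.

**Lemma 2.1.** *(i) $A$ is a good lattice of cardinality $\lambda$. For every $i$, each term of the chain is a direct summand of $A$ as a $\langle v_i\rangle$-module.*

*(ii) For every $\nu\in N$ the operator $1+\varepsilon X_\nu$ is injective on $W$ and on $W/\bar L_0$. If $\nu\in Y$, it is also injective on $W/x_iW$.*

*(iii) For every $V$-homomorphism $\eta:N\to W$ there is $a\in A^V$ with $X_\nu\bar a=\eta(\nu)$ for all $\nu\in N$.*

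*Proof* — Part (i) follows from Lemmas 1.1 and 1.2, and (iii) from the steps (c).

Each layer $C$ is a graded $V$-module on which $X_\nu$ raises degrees by one; for a step (c) it acts as zero. Hence $1+\varepsilon X_\nu$ is injective on $C$, and also on $C/x_iC$ if $\nu\in Y$. By (i), $W/x_iW$ has an ascending series with factors $C/x_iC$. This proves (ii). □

For an infinite set $I\subseteq\mathbb N$ let $W(I)$ be the space of all $w\in W$ that lie in $x_iW$ for all but finitely many $i\in I$.

**Lemma 2.2.** *If $I$ is one of the three sets assigned to $m$, then $W(I)$ is the sum of the subspaces $\bar F\otimes\bar P_I$ adjoined in the steps (b) belonging to $m$.*

*Proof* — An element of $\bar F\otimes\bar P_I$ is fixed by $v_i$ for almost all $i$, and this module is $\langle v_i\rangle$-free for $i\in I$. So the sum lies in $W(I)$.

Conversely let $0\ne w\in W(I)$. We argue by induction on the first term of the chain whose reduction contains $w$. Let $C$ be the corresponding layer and $w'\ne0$ the image of $w$ in $C$. By Lemma 2.1 (i), $w'\in x_iC$ for almost all $i\in I$. This is impossible if $C$ is a direct sum of finite modules, so $C=\bar F\otimes(\bar\Theta_{m'}/k\mathbf 1)$ for some $m'$.

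Now $w'$ involves only a finite direct summand of $\bar F$, on which almost all $v_i$ act trivially. For $i\in I$ we have $x_i\bar\Theta_{m'}=0$ if $m'\ne m$, and $x_i\bar\Theta_m\subseteq\bar P_I$. Hence $m'=m$ and $w'$ is the image of an element of $\bar F\otimes\bar P_I$. Subtract that element from $w$ and apply induction. □

We can now determine the endomorphisms of $W$.

**Proposition 2.3.** *Let $f:W\to W$ be a linear map with $f(x_iW)\subseteq x_iW$ for all $i$. Then there are elements $t_n\in T\otimes k\Delta_n$ such that $f(w)=t_nw$ for all $w\in W^{H_n}$. The natural projection maps $t_{n+1}$ to $t_n$.*

*Proof* — Choose a complement $\Theta_m^\circ$ to $k\mathbf 1$ in each $\bar\Theta_m$. Let $Z_m$ be the sum of the spaces $\bar F\otimes\Theta_m^\circ$ coming from the steps (b) belonging to $m$. As a vector space, $W$ is the direct sum of $\bar L_0$, $\bar F\otimes E$, the spaces $k\Gamma\bar a_\eta$ and the spaces $Z_m$. Let $\pi$ be the projection on $\bar F\otimes E$. The image of $\pi\phi_\xi$ involves only indices smaller than $\xi$. Hence both $\pi\iota_0$ and $\pi\iota_1$ are injective on $\bar F\otimes E$.

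The map $f$ leaves every $W(I)$ invariant. By Lemma 2.2, for $m=(s,j,c)$ the sum of the three spaces $W(I)$ belonging to $m$ is
$$\iota_s(\bar F\otimes E_j)+Z_m .$$
Since $\pi\iota_s$ is injective, the two sums obtained for $c=1$ and $c=2$ intersect in $\iota_s(\bar F\otimes E_j)$. So $f\iota_s=\iota_sf_s$ for a linear map $f_s$ of $\bar F\otimes E$ which leaves every $\bar F\otimes E_j$ invariant.

For $w\in\bar F$ and a linear form $\ell$ on $\bar F$, the map $e\mapsto(\ell\otimes1)f_s(w\otimes e)$ is a scalar by (GM). Therefore $f_s=g_s\otimes1$ for some linear map $g_s$ of $\bar F$. As $\phi_\xi=0$ for some $\xi$, we have $g_0=g_1$; call this map $g$. Subtracting the equations for $s=0$ and $s=1$ gives $f\bar\phi_\xi=\bar\phi_\xi g$ for every $\xi$. Thus $f\bar\phi=\bar\phi g$ for every morphism $\phi:F\to A$.

Let $t_n$ be the component of $g(u_n)$ in $\bar F_n$. Given $w\in W^{H_n}$, take $\phi$ vanishing on the other summands of $F$ and such that $\bar\phi(u_n)=w$. Then $f(w)=t_nw$. The last assertion follows by taking for $w$ the element $u_n$ in a copy of $\bar F$. □

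## 3. Prescribing the outer automorphism group

Let $Q=D\rtimes V$. We let $Q$ act on $A$ by
$$d*a=a+pX_d\bar a,\qquad v*a=va+p\,vY_v\bar a\qquad(d\in D,\ v\in V).$$
This is an action because $p^2=0$, $vX_dv^{-1}=X_{vd}$, and $v\mapsto Y_v$ is a homomorphism whose values commute with $V$. It is compatible with the actions of $\Gamma$ on $Q$ and $A$.

On $W$, and on $pA\cong W$, the group $D$ acts trivially and $V$ acts as before. The symbol $A^H$ still refers to the original action of $V$. For $d\in D$ and $a\in A$, and for $v\in V$ and $a'\in A$ with $va'=a'$, we have
$$\sum_{l=0}^{p-1}d^{\,l}*a=p(1+\varepsilon X_d)\bar a,\qquad\sum_{l=0}^{p-1}v^l*a'=p(1+\varepsilon Y_v)\bar a'.\tag{1}$$

**Proposition 3.1.** *Every cocycle $\delta:Q\to A$ is a coboundary.*

*Proof* — If $q\in Q$ has order $p$, then $\sum_{l=0}^{p-1} q^l*\delta(q)=0$. By (1) and Lemma 2.1 (ii), the reduction $\bar\delta$ vanishes on $D$.

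Next we show that $\bar\delta$ is continuous on $V$. Each $A^{H_j}$ is invariant under the new action of $V$. So the sets $U_j=\{v\in V\mid\delta(v)\in A^{H_j}\}$ form an ascending chain of subgroups with union $V$. By (1) and Lemma 2.1 (ii), $\bar\delta$ vanishes on $U_j\cap H_j$ for every $j$.

Choose $j$ such that $U_j$ is dense (Lemma 1.3). Let $v\in H_j$, say $v\in U_l$ with $l\ge j$, and pick $u\in U_j\cap vH_l$. Then $u\in U_j\cap H_j$ and $u^{-1}v\in U_l\cap H_l$, so $\bar\delta(v)=0$. Thus $\bar\delta$ vanishes on $H_j$, as wanted.

By (G2) we may assume that $\bar\delta|_V=\sum\chi_iw_i$ with $w_i\in W^V$. By (G1) we can write $\delta(v_i)=a+pw$ with $a\in A^V$ and $\bar a=w_i$. Now (1) gives
$$(1+\varepsilon Y_{v_i})w_i+x_i^{p-1}w=0 .$$
Hence $w_i\in x_iW$ by Lemma 2.1 (ii), and $\bar\delta|_V$ is a coboundary by (G3).

After subtracting a coboundary we therefore have $\delta=p\eta$ for a cocycle $\eta:Q\to W$. By Lemma 1.3 (ii) we may further assume that $\eta|_V$ is a homomorphism into $W^V$. Also, $\eta|_D$ is a $V$-homomorphism. Together they define a $V$-homomorphism $N\to W$. For the element $a$ provided by Lemma 2.1 (iii) we have $q*a-a=p\eta(q)$ for all $q\in D\cup V$. So $\delta$ is the coboundary of $a$. □

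We now define the extension. Let $\mathfrak b$ be the nilpotent ring
$$\mathfrak b=(\mathbb Z/p^3\mathbb Z)\Omega\oplus(\mathbb Z/p^2\mathbb Z)\Omega^2\oplus(\mathbb Z/p\mathbb Z)\Omega^3,$$
in which monomials multiply by concatenation and those of length greater than 3 are zero. The elements $c=pb_1+b_2+b_3$, with $b_j$ in the $j$-th summand, form an ideal $\mathfrak c$. We have $\mathfrak c^2=0$ and $\mathfrak b^2\subseteq\mathfrak c$, and $\mathfrak b/\mathfrak c=D$.

So the group $K=1+\mathfrak b$ has the abelian normal subgroup $1+\mathfrak c$, with quotient $D$. Conjugation by $1+b$ maps $1+c$ to $1+c+[b,c]$. The group $\Delta$ acts on $K$, and $K\rtimes V$ is an extension of $\mathfrak c$ by $Q$.

Choose representatives $b$ for the $\Delta$-orbits on $\Omega^2$. Define a linear map $\psi:k\Omega^2\to\bar L_0$ by $\psi(v\gamma b)=v\gamma Y_vb$, for $v\in V$ and $\gamma\in\Gamma$. This is well defined because $Y_vb=0$ when $v$ fixes $b$. The map $\psi$ commutes with $\Gamma$, and $\psi(vw)=v\psi(w)+vY_vw$. Define $\theta:\mathfrak c\to L_0$ by
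$$\theta(pb_1+b_2+b_3)=b_1+b_2+pb_3+p\psi(\bar b_2).$$
The definition of $X_d$ on $\bar L_0$ shows that $\theta$ is $D$-equivariant. The identity for $\psi$ shows that $\theta(vc)=v*\theta(c)$. Thus $\theta$ is a $Q$-homomorphism commuting with $\Gamma$. Let
$$G=\bigl(A\rtimes(K\rtimes V)\bigr)\big/\{(-\theta(c),1+c)\mid c\in\mathfrak c\}.$$
This is an extension of $A$ by $Q$ on which $\Gamma$ acts. Let $B$ be the preimage of $D$ in $G$.

For $d\in\Omega$ let $\hat d\in B$ be the image of $1+d$. If $d,d'\in\Omega$, then $\hat d^{\,p}$ and $\hat d\hat d'\hat d^{-1}\hat d'^{-1}$ lie in $A$. Their images in $W$ are, respectively,
$$d+\varepsilon d^2\qquad\text{and}\qquad[d,d'].\tag{2}$$

**Lemma 3.2.** *$G$ is a hypercentral group of cardinality $\lambda$, of derived length at most 3 and exponent dividing $p^4$. The subgroups $A$ and $B$ are characteristic.*

*Proof* — The factors $pA$, $A/pA$ and $B/A$ are centralized by $B$, and $V$ has finite orbits on them. So each is a union of finite $G$-invariant subgroups, on which $G$ acts as a finite $p$-group. As $G/B$ is abelian, $G$ is hypercentral. The cardinality, derived length and exponent are clear.

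Every nontrivial $q\in Q$ acts nontrivially on each of the $\lambda$ submodules $F\otimes e_\xi$. So its centralizer in $A$ has index $\lambda$. An automorphic image of $A$ is abelian and meets $A$ in a subgroup of index at most $|Q|\le\kappa$. Hence it lies in $A$, and $A$ is characteristic. Finally $B=C_G(A/pA)$. □

In the next three lemmas $\alpha$ is an automorphism of $G$. We use the same symbol for the maps that it induces on $Q$, $D$ and $V=G/B$. Given $t\in T\otimes k\Delta_n$, with $n\geq1$, call $d\in\Omega$ *new for $t$* if its stabilizer is $H_n$ and no letter in $\Delta d$ occurs in $t$. Infinitely many orbits consist of such elements.

**Lemma 3.3.** *After multiplication by an element of $(\operatorname{Inn}G)\Gamma$, the automorphism $\alpha$ acts trivially on $W$, $D$ and $V$.*

*Proof* — For $0\ne z\in D^V$ consider the space of all homomorphisms $\chi:V\to k$ such that $\chi z$ is a coboundary in $D$. This space is $\langle\chi_i\mid i\in S\rangle$, where $S$ is the intersection of the intervals attached to the orbits in the support of $z$. Every non-empty finite interval occurs in this way, and $\alpha$ permutes these spaces.

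So $\alpha$ permutes the lines $k\chi_i$ and preserves adjacency of indices. Hence it fixes each line, and $\alpha\langle v_i\rangle=\langle v_i\rangle$ for all $i$. Consequently the map $f$ induced by $\alpha$ on $W$ leaves each $x_iW$ invariant. Let $t_n=\sum t_\sigma\otimes\sigma$ be as in Proposition 2.3.

Let $n\ge1$ and let $d$ be new for $t_n$. Apply the equation $fX_d=X_{\alpha d}f$ to $u_n$ in a copy of $\bar F$. It gives
$$t_\sigma\cdot\sigma d=\alpha d\cdot t_\sigma\quad\text{in }T,\text{ for every }\sigma\in\Delta_n .$$
Comparing last letters in the top degree shows that every $t_\sigma$ is a scalar. Then $t_\sigma\ne0$ forces $\sigma d=\alpha d$, so exactly one $t_\sigma$ is nonzero.

The $t_n$ are compatible and $\Delta=\varprojlim\Delta_n$. Therefore $f=c\sigma$ for some $c\in k^\times$ and $\sigma\in\Delta$. After multiplying $\alpha$ by an element of $(\operatorname{Inn}G)\Gamma$ we may assume $f=c$.

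Since $f$ now commutes with $V$ and with every $X_d$, the automorphism $\alpha$ is trivial on $V$ and on $D$. As $A/pA$ is central in $B/pA$, it follows that $\alpha$ fixes $\hat d\hat d'\hat d^{-1}\hat d'^{-1}$ modulo $pA$. By (2) we get $c=1$. □

**Lemma 3.4.** *Suppose that $\alpha$ acts trivially on $W$, $D$ and $V$. After multiplication by an inner automorphism, $\alpha$ acts trivially on $W$ and $Q$.*

*Proof* — There is a linear map $h$ of $W$ such that $\alpha(a)=a+ph(\bar a)$ for all $a\in A$. In $Q$ we have $\alpha(v)=d_vv$, for a cocycle $v\mapsto d_v$ with values in $D$. From $\alpha(v*a)=(d_vv)*\alpha(a)$ we obtain
$$h(vw)-vh(w)=X_{d_v}vw\qquad(w\in W).$$
Take $w=u_0\otimes e_0$, which is fixed by $V$. Then $X_{d_v}w=(1-v)h(w)$.

The map $d\mapsto X_dw$ is a $V$-embedding of $D$ in $W$. By Lemma 2.1 (i), its image is a direct summand of $W$ over each $\langle v_i\rangle$. Hence $v\mapsto d_v$ is continuous and $d_{v_i}\in x_iD$ for all $i$. By Lemma 1.1 it is a coboundary. So $\alpha$ acts on $Q$ as conjugation by an element of $B$, and $B$ centralizes $W$. □

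**Lemma 3.5.** *If $\alpha$ acts trivially on $W$ and $Q$, then $\alpha$ is inner.*

*Proof* — Again $\alpha(a)=a+ph(\bar a)$, and now $h$ commutes with $V$. Let the elements $t_n$ represent $h$ as in Proposition 2.3. Fix $n\ge1$, put $t=t_n$, and let $d,d'$ be new for $t$ and lie in different orbits.

The map $\delta(g)=\alpha(g)g^{-1}$ is a cocycle $G\to A$, and $\delta(a)=ph(\bar a)$ for $a\in A$. Let $w$ and $w'$ be the images in $W$ of $\delta(\hat d)$ and $\delta(\hat d')$. Evaluate $\delta$ on the $p$-th powers of $\hat d$ and $\hat d'$ and on their commutator. By (1) and (2) we find
$$(1+\varepsilon X_d)w=t(d+\varepsilon d^2),\qquad(1+\varepsilon X_{d'})w'=t(d'+\varepsilon d'^2),\tag{3}$$
$$t[d,d']=X_dw'-X_{d'}w.\tag{4}$$
By (3) and Lemma 2.1 (ii), both $w$ and $w'$ lie in $\bar L_0$. We compare homogeneous components.

Let $t^{(0)}=\sum c_\sigma\sigma$ be the part of $t$ of degree 0. By (3), the components of $w$ and $w'$ of degree 1 are $t^{(0)}d$ and $t^{(0)}d'$. In degree 2, the monomials of (4) lying in $(\Delta d)(\Delta d')$ give
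$$\sum c_\sigma(\sigma d)(\sigma d')=\sum c_\sigma\bigl(d(\sigma d')+(\sigma d)d'\bigr).$$
Hence $c_\sigma=0$ for $\sigma\ne1$, and $c_1=2c_1$. So $t^{(0)}=0$.

We may therefore write
$$t=\sum_{\mu,\sigma}\mu\,(z_{\mu,\sigma}+y_{\mu,\sigma})\otimes\sigma,\qquad z_{\mu,\sigma}\in D,\quad y_{\mu,\sigma}\in Y,$$
where $\mu$ runs over the words. Write $z_\sigma$ for $z_{\mu,\sigma}$ when $\mu$ is empty. By (3), the component of $w$ of degree 2 is $\sum[z_\sigma,\sigma d]$, and similarly for $w'$. The left side of (4) is $\sum_\mu\mu\otimes s_\mu$, where
$$s_\mu=\sum_\sigma\bigl([z_{\mu,\sigma},[\sigma d,\sigma d']]+X_{y_{\mu,\sigma}}[\sigma d,\sigma d']\bigr)\in k(\Omega^3\cup\Omega^*).$$
In degrees greater than 3, all words on the right side of (4) begin with $d$ or $d'$, and none on the left side does. Thus $s_\mu=0$ for non-empty $\mu$, while for the empty word
$$s_\mu=\sum_\sigma\bigl([d,[z_\sigma,\sigma d']]-[d',[z_\sigma,\sigma d]]\bigr).$$

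The components in $k\Omega^*$ of these equations show that every $y_{\mu,\sigma}$ lies in $Y^{(n)}=\{y_v\mid v\in H_n\}$. Next consider the monomials in $\Omega^3$ whose first letter occurs in $t$, whose second lies in $\Delta d$, and whose third lies in $\Delta d'$. For non-empty $\mu$ they give $z_{\mu,\sigma}=0$. For the empty word they give
$$\sum z_\sigma(\sigma d)(\sigma d')=\sum z_\sigma(\sigma d)d',$$
so that $z_\sigma=0$ for $\sigma\ne1$.

We have shown that $t_n\in(D\otimes1)+TY^{(n)}\otimes k\Delta_n$ for every $n\ge1$. Now $t_n$ is the image of $t_l$ for all $l\ge n$, and $\bigcap_lY^{(l)}=0$. Hence $t_n=z\otimes1$ for one element $z\in D$, independent of $n$. That is, $h=X_z$.

Since $h$ commutes with $V$, the element $z$ is central in $Q$. Conjugation by a preimage of $z$ therefore acts on $A$ and on $Q$ exactly as $\alpha$ does. An automorphism acting trivially on both $A$ and $Q$ is given by a cocycle $Q\to A$, and is inner by Proposition 3.1. So $\alpha$ is inner. □

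This brings us to the main result.

**Theorem 3.6.** *Let $p$ be a prime and $\Gamma$ a group, and let $\kappa=\max\{|\Gamma|,2^{\aleph_0}\}$. For every infinite cardinal $\lambda$ such that $\lambda^\kappa=\lambda$ there is a hypercentral $p$-group $G$ of cardinality $\lambda$, of derived length at most 3 and exponent dividing $p^4$, such that*
$$\operatorname{Aut}G=\operatorname{Inn}G\rtimes\Gamma .$$

*Proof* — Let $G$ be the group constructed above; Lemma 3.2 gives its structure. By Lemmas 3.3, 3.4 and 3.5, $\operatorname{Aut}G=(\operatorname{Inn}G)\Gamma$. Inner automorphisms leave invariant the span in $D$ of each $V$-orbit of $\Omega$, whereas every nontrivial element of $\Gamma$ moves these orbits. So $\Gamma$ acts faithfully and meets $\operatorname{Inn}G$ trivially. □

**Corollary 3.7.** *For every prime $p$ there are arbitrarily large soluble hypercentral $p$-groups of finite exponent all of whose automorphisms are inner.*

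Although $G$ may be arbitrarily large, it has an Aut-basis of cardinality at most $\kappa$, namely the image $G_0$ of $K\rtimes V$. Indeed, an automorphism centralizing $G_0$ acts trivially on $Q$. So it is conjugation by an element $g$ whose image $z$ in $Q$ lies in $Z(Q)=D^V$. As $g$ commutes with every $\hat d$, we get from (2) that $[z,d]=0$ for all $d\in\Omega$, whence $z=0$. Then $g\in A$, and $g$ is central in $G=AG_0$.

## 4. Hypercentral $p$-groups with outer automorphisms

The last result shows that two features of the construction were necessary. The module $A$ could not have exponent $p$, and the derived length in Corollary 3.7 cannot be smaller than 3.

**Theorem 4.1.** *Let $G$ be a hypercentral $p$-group of order greater than 2. Then $G$ has an outer automorphism in each of the following cases:*

*(i) $G$ has a self-centralizing elementary abelian normal subgroup, as happens if $G$ has exponent $p$;*

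*(ii) $G$ is metabelian of finite exponent.*

*Proof* — Suppose that all automorphisms of $G$ are inner. By Zalesskii's theorem [15], $G$ is not nilpotent. Let $A$ be a self-centralizing abelian normal subgroup, elementary in case (i) and containing $G'$ in case (ii). Put $Q=G/A$. Then $\mathrm H^1(Q,A)=0$, since this group embeds in $\operatorname{Out}G$. Moreover:

$(*)$ *if $c$ is a central element of $\mathbb ZQ$ of augmentation zero, then $1+c$ acts on $A$ as an element of $Q$.*

Indeed, $c$ acts locally nilpotently on $A$, so $1+c$ is a $Q$-automorphism of $A$. As $c$ annihilates $\mathbb Z$, it annihilates $\mathrm H^2(Q,A)=\operatorname{Ext}^2_{\mathbb ZQ}(\mathbb Z,A)$. So $1+c$ fixes the class of the extension and is induced by an automorphism of $G$, which is inner.

(i) Call a module *hypercentral* if it has an ascending series with trivial factors. Let $P$ be the largest hypercentral submodule of the module of all functions $Q\to k$. Since $\operatorname{Ext}^1_{kQ}(k,A)=0$, an embedding of the constants in $A^Q$ extends, along an ascending series of $P$, to a homomorphism $P\to A$. This is injective, because every nonzero submodule of $P$ contains the constants.

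Tensor products of hypercentral modules are hypercentral, so $P$ is closed under multiplication. It contains the functions $q\mapsto\ell(qa)$, where $a\in A$ and $\ell$ is a linear form on $A$, and these separate the elements of $Q$. Hence functions in $P$ take arbitrary values on any finite subset of $Q$. So $kQ$ acts faithfully on $P$, and therefore on $A$.

As $G$ is not nilpotent, $Q$ is infinite. If $Z(Q)$ has distinct nontrivial elements $z$ and $z'$, let $c=z+z'-2$. Otherwise $Z(Q)=\{1,z\}$, and we let $c=q+qz-2$ with $q\in Z_2(Q)\setminus Z(Q)$. In both cases the image of $1+c$ in $kQ$ has three elements in its support. This contradicts $(*)$.

(ii) Let $J$ be the image in $\operatorname{End}A$ of the augmentation ideal of $\mathbb ZQ$. It is a commutative ring, and $Q=1+J$ by $(*)$. Take $a_0\in A^Q$ of order $p$. For any homomorphism $\chi:Q\to k$ there is $a\in A$ with $(q-1)a=\chi(q)a_0$ for all $q\in Q$. Then $J^2a=0$, so $\chi$ vanishes on $1+J^2$. Hence $1+J^2\le Q^p$.

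Thus in the ring $I=J/pJ$ every element of $I^2$ is a $p$-th power. The $p$-th power map is a ring endomorphism of $I$, so by induction every element of $I^{2^m}$ is a $p^m$-th power. As $Q$ has finite exponent, $I^{2^m}=0$ for some $m$. As $A$ has finite exponent, it follows that $J$ is nilpotent. Then $G$ is nilpotent, a contradiction. □

We leave open whether finite exponent is needed in part (ii). We also do not know the least cardinality of an infinite hypercentral $p$-group without outer automorphisms. It is uncountable by [11], and at most $2^{2^{\aleph_0}}$ by Theorem 3.6.
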